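\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Cs}{C_{\rm sep}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title{Superdeterminism: Half Price for Independent Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
A local and deterministic model can reproduce quantum mechanics if its hidden variables carry information about the detector settings. I show how little information suffices when the settings are chosen independently of each other. For every non-signaling experiment, with any number of detectors, half as many bits as the outcomes contain are enough, and the factor one half is optimal. Quantum mechanics needs less: at most $\frac12\log_2 d$ bits for two $d$-level systems, and at most $2-\sqrt3\approx0.268$ bits per qubit for any number of systems. The previous general bounds were $\log_2 d$ bits and about one bit per qubit. I also give experiments that asymptotically require $1/12$ of a bit per qubit, and say what remains open.
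\end{abstract}

\section{Introduction}

Anyone who proposes to give up Statistical Independence is soon told that this amounts to a conspiracy. The hidden variables, so the objection goes, would have to be matched to the detector settings in such detail that one might as well write down the results by hand. This is an objection about an amount of information, and so it can be examined by counting bits.

Hossenfelder \cite{Guide} calls a theory finetuned if its input takes more information than the data do. She argues that superdeterministic models need not be finetuned in this sense, provided the settings may enter the evolution law as future input, and she points to a toy model \cite{Toy} as evidence. That argument does not say how much input a general experiment calls for.

In this paper I turn the claim into a theorem that covers every state, all local measurements, and any number of detectors. The quantity I count is the information that the hidden variables must carry about the settings. The one assumption is that the settings of different detectors are chosen independently of each other, as they are in loophole-free Bell tests. Earlier bounds on this quantity made no use of that assumption. We will see that it gains a factor of two for two detectors, and almost a factor of four for many.

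\section{How to put a number on a conspiracy}
\label{cost}

An experiment has $n$ spacelike separated wings. Wing $i$ has a setting $\theta_i$ and an outcome $a_i$ which takes $K_i$ values. The settings $\theta=(\theta_1,\dots,\theta_n)$ occur with probability $p(\theta)$, and the outcomes with probability $P(a|\theta)$. The sets of settings and outcomes are finite and Hilbert spaces are finite-dimensional, but their sizes are arbitrary. I write $\log$ for $\log_2$, $H$ and $S$ for the Shannon and von Neumann entropies, $I$ for mutual information, and $D$ for relative entropy. The index $-i$ means all wings except $i$.

The experiment is \emph{non-signaling} if, for each set $J$ of wings, the distribution of $a_J$ depends only on $\theta_J$. It is \emph{quantum} if $P(a|\theta)=\tr[\sigma\bigotimes_iM^i_{a_i|\theta_i}]$ for a state $\sigma$ and local measurements (POVMs) $M^i$. It has \emph{independent settings} if $p(\theta)=\prod_ip_i(\theta_i)$. This last property should not be confused with Statistical Independence. It makes no reference to hidden variables and can be checked from the lab records.

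A \emph{model} consists of a hidden variable $\lambda$, a distribution $\rho(\lambda|\theta)$, and functions $a_i(\theta_i,\lambda)$, which together give exactly $P(a|\theta)$ whenever $p(\theta)>0$. It is deterministic, and it is local in that each outcome is fixed by $\lambda$ and the nearby setting. I place no restriction on how $\rho$ depends on $\theta$. This is the class appropriate for future input, called retrocausal in \cite{HB}. Following Barrett and Gisin \cite{BG}, the \emph{cost} of the experiment is
\begin{equation}
C=\min_{\rm models} I(\lambda;\theta).
\end{equation}
It counts the bits per run by which hidden variables and settings must be matched. It does not count randomness that is unrelated to the settings, or the one-time description of the law.

Let us call a distribution $L(a|\theta)$ \emph{Bell-local} if it has a model whose $\lambda$ is independent of $\theta$. I use the same letters $P$ and $L$ for the joint distributions $p(\theta)P(a|\theta)$ and $p(\theta)L(a|\theta)$. The following identity is known \cite{Grudka}. It says that the cost is the statistical strength of van Dam, Gill and Gr\"unwald \cite{DGG}. I include the proof because it tells us how to build the models.

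\begin{lemma}\label{lem:ref}
For any $p(\theta)$, $C=\min_LD(P\|L)$, where $L$ ranges over the Bell-local distributions.
\end{lemma}

\begin{proof}
Given a model, replace $\rho(\lambda|\theta)$ by its average $\rho(\lambda)$. This produces a Bell-local $L$, and by data processing $I(\lambda;\theta)=\sum_\theta p(\theta)D(\rho(\cdot|\theta)\|\rho)\ge D(P\|L)$. Conversely, let $L$ come from weights $\mu(\lambda)>0$ and functions $a_i(\theta_i,\lambda)$, with $D(P\|L)$ finite. Keep the functions and set
\begin{equation}\label{reweight}
\rho(\lambda|\theta)=\mu(\lambda)\,\frac{P(a(\theta,\lambda)|\theta)}{L(a(\theta,\lambda)|\theta)}.
\end{equation}
This reproduces $P$, and $I(\lambda;\theta)\le\sum_\theta p(\theta)D(\rho(\cdot|\theta)\|\mu)=D(P\|L)$.
\end{proof}

For a quantum experiment there is a natural supply of Bell-local distributions, namely those which the same detectors would produce on a fully separable state. Let $\Cs$ be the minimum of $D(P\|L)$ over these. Then $C\le\Cs$, and the corresponding model is an unentangled state reweighted according to (\ref{reweight}).

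What is known about these numbers? Hall showed that spin measurements on a singlet cost less than $1/15$ of a bit, and that observables on any two $d$-level systems cost at most $2\log d$ \cite{Hall}. Particular multipartite correlations have been studied as well, see e.g.\ \cite{Alai}. The best general bound I am aware of is the relative entropy of entanglement, as shown for two wings by Horodecki and Murta \cite{HM}. By data processing it bounds $\Cs$ for any number of wings and any $p(\theta)$. It equals $\log d$ for a maximally entangled pair. For $N$ qubits in separate wings it is $N-O(\log N)$ for most pure states \cite{GFE}, which is nearly the length of the data.

\section{Superdeterminism needs at most half as many bits as the data}
\label{half}

The first result does not use quantum mechanics.

\begin{theorem}\label{thm:ns}
Every non-signaling experiment with independent settings satisfies
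\[
C\le H(a|\theta)\qquad\text{and}\qquad
C\le\frac12\sum_{i=1}^nI(a_i;a_{-i}|\theta)\le\frac12\sum_{i=1}^n\log K_i .
\]
\end{theorem}

The idea is to remove the wings one at a time and keep track of what each removal costs. It is convenient to combine the setting and the outcome of a wing into one record $y_i=(\theta_i,a_i)$. Our two assumptions give $H(y_J)=\sum_{i\in J}H(\theta_i)+H(a_J|\theta)$ for every set $J$. Hence, for disjoint sets $\{i\}$, $R$, and $B$,
\begin{equation}\label{records}
I(y_i;y_R|y_B)=I(a_i;a_R|a_B,\theta).
\end{equation}

Now condition on a value of $y_B$ that has positive probability. The records in $R$ then have the distribution
\[
\prod_{j\in R}p_j(\theta_j)\;\frac{P(a_R,a_B|\theta_R,\theta_B)}{P(a_B|\theta_B)} .
\]
This is again a non-signaling experiment, and it has \emph{the same independent settings as before}. In the quantum case it consists of the same measurements on a conditional state. Let $C(R|B)$ be its cost, averaged over $y_B$, and define $\Cs(R|B)$ likewise. Both vanish if $R$ is empty. I abbreviate $R\cup\{i\}$ by $R+i$.

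\begin{lemma}\label{lem:remove}
For disjoint $\{i\}$, $R$, and $B$,
\begin{align}
C(R+i|B)&\le C(R|B)+I(y_i;y_R|y_B),\tag{A}\\
C(R+i|B)&\le C(R|B+i)+I(y_i;y_R|y_B).\tag{B}
\end{align}
For quantum experiments the same holds with $\Cs$ in place of $C$.
\end{lemma}

\begin{proof}
We can work at fixed $y_B$ and average at the end, so take $B$ to be empty. Write $y=y_i$ and $z=y_R$. Let $L(z)$ be optimal for the wings in $R$. Then $P(y)L(z)$ is Bell-local, and
\[
D\big(P(y,z)\,\|\,P(y)L(z)\big)=I(y;z)+D\big(P(z)\|L(z)\big).
\]
This proves (A). Next, let $L_y(z)$ be optimal for the experiment conditioned on $y$. The mixture $\sum_yP(y)L_y$ is Bell-local, so joint convexity of the relative entropy gives $C(R|\emptyset)\le C(R|\{i\})$. Together with (A) this proves (B). Taking products and mixtures also preserves full separability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ns}]
Remove the wings in the order $n,\dots,1$ using (A), or in the order $1,\dots,n$ using (B). This gives
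\begin{equation}\label{tcdtc}
C\le\sum_iI(y_i;y_{<i}),\qquad C\le\sum_iI(y_i;y_{>i}|y_{<i}).
\end{equation}
By (\ref{records}), the second sum is at most $\sum_iH(a_i|a_{<i},\theta)=H(a|\theta)$. By the chain rule, the two sums add up to $\sum_iI(y_i;y_{-i})=\sum_iI(a_i;a_{-i}|\theta)$.
\end{proof}

The two sums in (\ref{tcdtc}) are the total correlation and Han's dual total correlation \cite{Han}. Austin \cite{Austin} related the latter to mixtures of near-product measures. Conditioning on fictitious measurements with independent settings is a device I have borrowed from the de Finetti theorems of Brand\~ao and Harrow \cite{BH}.

To sum up, there is always an exact local and deterministic model whose cost is at most half the raw data. The cost does not exceed even the optimally compressed data, whose length per run is $H(a|\theta)$.

\section{Quantum mechanics is cheaper still}
\label{two}

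Let $Q_i$ be the quantum system in wing $i$, before it is measured, and $\sigma_i$ its reduced state. Let
\[
\chi_i=I(Q_i;y_{-i})\le S(\sigma_i)
\]
be the Holevo information that this system holds about the records of the other wings.

\begin{theorem}\label{thm:two}
Every quantum experiment with two wings and independent settings satisfies
\[
C\le\Cs\le\tfrac12\min(\chi_1,\chi_2).
\]
In particular, $C\le\frac12\log d$ if one of the systems has dimension $d$, and $C\le\frac14(\log K_1+\log K_2)$ in every dimension.
\end{theorem}

A pure state therefore costs at most half its entanglement entropy. By convexity, a mixed state costs at most half its entanglement of formation.

The reason for the saving is the following. If the two records are weakly correlated, we can afford to ignore the correlation, which is rule (A). If they are strongly correlated, then a measurement with a \emph{random} setting reveals most of what $Q_1$ knows about the other wing. In that case a fictitious measurement, with a setting unrelated to the real one, could have been made at the source and its record stored in $\lambda$.

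The difficulty is that the real and the fictitious measurement need not commute. The next lemma says that their results can nevertheless be given a joint distribution which obeys the Holevo bound, as if they came from a single measurement. It uses the probability density $\beta(t)=\frac\pi2(\cosh\pi t+1)^{-1}$ on the real line. Powers of a state are taken on its support.

\begin{lemma}\label{lem:couple}
Let $\{M_y\}$ be a POVM and $\tau$ a state. Define the probability distribution
\[
r(y,y')=\int dt\,\beta(t)\,\tr\big[M_y\,\tau^{(1+it)/2}M_{y'}\,\tau^{(1-it)/2}\big].
\]
For every state $\omega$ supported within the support of $\tau$ there is a distribution $\pi(y,y')$, both of whose marginals equal $\nu(y)=\tr[\omega M_y]$, such that $D(\pi\|r)\le D(\omega\|\tau)$.
\end{lemma}

\begin{proof}
Compress all operators to the support of $\tau$, and use natural logarithms. For real functions $f$ and $f'$ define the positive definite operators $F=\sum_ye^{f(y)}M_y$ and $F'=\sum_ye^{f'(y)}M_y$. Lieb's three-matrix inequality \cite{Lieb}, in the form given by Sutter, Berta and Tomamichel \cite{SBT}, states that for positive definite $F$, $\tau$, $F'$,
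\[
\tr\exp(\ln F+\ln\tau+\ln F')\le\int dt\,\beta(t)\tr\big[F\tau^{(1+it)/2}F'\tau^{(1-it)/2}\big].
\]
The right side equals $Z=\sum_{y,y'}r(y,y')e^{f(y)+f'(y')}$. To the left side we apply the Gibbs principle, $\ln\tr e^X\ge\tr[\omega X]+S(\omega)$. The operator Jensen inequality gives $\ln F\ge\sum_yf(y)M_y$, and the same for $F'$. Altogether,
\begin{equation}\label{dual}
\E_\nu f+\E_\nu f'-\ln Z\le D(\omega\|\tau).
\end{equation}
Now let $\pi$ range over all distributions on the support of $r$, and consider
\[
\Phi(\pi;f,f')=D(\pi\|r)+\E_\nu f+\E_\nu f'-\E_\pi[f(y)+f'(y')].
\]
Its minimum over $\pi$ is the left side of (\ref{dual}). Its supremum over $(f,f')$ is $D(\pi\|r)$ if both marginals of $\pi$ equal $\nu$, and infinite otherwise. The function is continuous and convex in $\pi$, which ranges over a compact convex set, and it is affine in $(f,f')$. By the minimax theorem,
$\min_\pi\sup_{f,f'}\Phi=\sup_{f,f'}\min_\pi\Phi\le D(\omega\|\tau)$.
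\end{proof}

Passing from a trace inequality to an entropy inequality in this way is the method of Frank and Lieb \cite{FL}. Related uses of the multivariate trace inequalities are in \cite{BT,MSR}. What the lemma buys us is a third way to remove a wing.

\begin{lemma}\label{lem:quantum}
For a quantum experiment with independent settings and disjoint $\{i\}$, $R$, and $B$,
\begin{equation}
\Cs(R+i|B)\le\Cs(R|B+i)+I(Q_i;y_R|y_B)-I(y_i;y_R|y_B).\tag{Q}
\end{equation}
\end{lemma}

\begin{proof}
Again take $B$ to be empty and write $y=y_i$, $z=y_R$. The operators $M_y=p_i(\theta_i)M^i_{a_i|\theta_i}$ form a POVM. Let $\tau_z$ be the state of wing $i$ given $z$, and $\tau=\sum_zP(z)\tau_z$. Because the settings are independent, $P(y|z)=\tr[\tau_zM_y]$.

For each $y'$ with $P(y')>0$, let $\zeta_{y'}$ be an optimal separable state for the wings in $R$ conditioned on $y_i=y'$, and let $L_{y'}(z)$ be the distribution it produces. The state
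\[
\sum_{y'}\Big(\int dt\,\beta(t)\,\tau^{(1+it)/2}M_{y'}\tau^{(1-it)/2}\Big)\otimes\zeta_{y'}
\]
is normalized and fully separable. It produces $L(y,z)=\sum_{y'}r(y,y')L_{y'}(z)$.

Let $\pi_z$ be the distribution from Lemma \ref{lem:couple} with $\omega=\tau_z$. Under $P(z)\pi_z(y,y')$, each of the pairs $(y,z)$ and $(y',z)$ has the distribution $P$. Discarding $y'$ cannot increase a relative entropy, so
\begin{align*}
D(P\|L)&\le\sum_{y,y',z}P(z)\pi_z(y,y')\log\frac{P(z)\pi_z(y,y')}{r(y,y')L_{y'}(z)}\\
&=\sum_zP(z)D(\pi_z\|r)+\sum_{y',z}P(y',z)\log\frac{P(z|y')}{L_{y'}(z)}-I(y;z).
\end{align*}
The first term is at most $\sum_zP(z)D(\tau_z\|\tau)=I(Q_i;z)$. The second is $\Cs(R|\{i\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
A single wing costs nothing. Removing wing 1 by (A) gives $\Cs\le I(y_1;y_2)$, and removing it by (Q) gives $\Cs\le\chi_1-I(y_1;y_2)$. Adding these, $\Cs\le\chi_1/2$, and by symmetry $\Cs\le\chi_2/2$. The state of wing 1 does not depend on $\theta_2$, so $\chi_1=I(Q_1;a_2|\theta_2)\le\log K_2$. Likewise $\chi_2\le\log K_1$.
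\end{proof}

\section{But what if there are many detectors?}
\label{many}

You may suspect that the saving disappears for highly entangled states of many particles, since these make the earlier bound almost useless. In fact the price per qubit barely changes.

\begin{theorem}\label{thm:many}
Every quantum experiment with independent settings satisfies
\[
C\le\Cs\le(2-\sqrt3)\sum_{i=1}^n\chi_i\le(2-\sqrt3)\sum_{i=1}^nS(\sigma_i).
\]
In particular, $N$ qubits cost less than $0.268\,N$ bits, however they are entangled and however they are divided among the wings.
\end{theorem}

\begin{proof}
We use all three rules, in a random order. Give the wings independent labels $t_i$, uniform in $[0,1]$, and let $B_i(t)=\{j\ne i:t_j<t\}$. With $\E$ the average over the labels, define
\[
h(t)=\sum_i\E\,I(y_i;y_{B_i(t)}),\qquad
g(t)=\sum_i\E\big[I(Q_i;y_{B_i(t)})-I(y_i;y_{B_i(t)})\big].
\]
These are polynomials in $t$, with $h(0)=g(0)=0$ and $h(1)+g(1)=\sum_i\chi_i$. Both are non-decreasing. Indeed, by the chain rule their increments are sums of averages of $I(y_i;y_R|y_B)$ and of $I(Q_i;y_R|y_B)-I(y_i;y_R|y_B)$, and the latter is non-negative by the Holevo bound.

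Fix a threshold $b\in[0,1]$ and a function $w:[0,1]\to[0,1]$. First remove the wings with $t_i>b$, in decreasing order of their labels, using (A). At such a step $B$ is empty and $R=B_i(t_i)$. Then remove the other wings in increasing order, using the average of (B) and (Q) with weights $1-w(t_i)$ and $w(t_i)$. At such a step $B=B_i(t_i)$ and $R=B_i(b)\setminus B_i(t_i)$. For each $t$ the set $B_i(t)$ is independent of $t_i$, so averaging over the labels gives
\[
\Cs\le\int_b^1h(u)\,du+\int_0^b\Big\{(1-w(u))\,[h(b)-h(u)]+w(u)\,[g(b)-g(u)]\Big\}\,du .
\]
Now let $b$ be random too, with $G(t)=\Pr(b>t)$, and put $W(t)=\int_0^tw$. Writing $h$ and $g$ as integrals of their derivatives, we obtain
\begin{equation}\label{kernels}
\Cs\le\int_0^1\big[k_h(t)\,h'(t)+k_g(t)\,g'(t)\big]\,dt,
\end{equation}
where
\[
k_g(t)=G(t)W(t),\qquad k_h(t)=\int_t^1(1-G(u))\,du+tG(t)-k_g(t).
\]

Let $\kappa=2-\sqrt3$, so that $1+\kappa^2=4\kappa$. For $t\le\kappa$ choose $G(t)=1$ and $W(t)=t$. For $\kappa\le t<1$ choose
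\[
G(t)=\frac{t^2+\kappa^2}{2t^2},\qquad W(t)=\frac{\kappa}{G(t)},
\]
and put the remaining probability at $b=1$. These choices are admissible: $G$ is non-increasing, $W$ is continuous, and for $t>\kappa$ we have $0\le w(t)=4\kappa^3t/(t^2+\kappa^2)^2\le\kappa/t\le1$.

With them, $k_g(t)=\min(t,\kappa)$. On $(\kappa,1)$ the sum $k_h+k_g$ has derivative $2G-1+tG'=0$, and it tends to $(1+\kappa^2)/2=2\kappa$ as $t\to1$. So $k_h=\kappa$ there. On $[0,\kappa]$ the function $k_h$ is constant, and by continuity it equals $\kappa$ as well. Since $h'$ and $g'$ are non-negative, (\ref{kernels}) gives $\Cs\le\kappa\,(h(1)+g(1))$.
\end{proof}

By Lemma \ref{lem:ref}, Theorems \ref{thm:ns}--\ref{thm:many} also bound the statistical strength of every Bell test with independent settings.

\section{Where the future input goes}
\label{dynamics}

So far a model has been a distribution $\rho(\lambda|\theta)$. The picture advocated in \cite{Guide} is dynamical. The initial data are unrelated to the settings, and the correlation builds up because the settings appear in a non-linear law with attractors. Our models can be put in this form at little extra cost.

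Take an optimal model, in which $\lambda$ can be assumed to have finitely many values. As initial data, take independent candidates $\lambda_1,\lambda_2,\dots$ drawn from $\rho(\lambda)$, and the points $T_1<T_2<\dots$ of an independent Poisson process of unit rate. None of these depends on $\theta$. Attach to candidate $k$ a weight $x_k$, with $x_k(0)=2^{-k}$ and
\[
\dot x_k=x_k\Big(f_k-\sum_jx_jf_j\Big),\qquad f_k=\frac{\rho(\lambda_k|\theta)}{\rho(\lambda_k)\,T_k}.
\]
The solution is $x_k(t)\propto2^{-k}e^{f_kt}$. Almost surely $f_k\to0$ and the largest $f_k$ is attained at a unique index $k_*$, so $x_{k_*}\to1$. Wing $i$ then shows the outcome $a_i(\theta_i,\lambda_{k_*})$.

The index $k_*$ is the Poisson functional representation of Li and El Gamal \cite{LG}. They prove that, given $\theta$, the variable $\lambda_{k_*}$ has the distribution $\rho(\lambda|\theta)$, and that $H(k_*)\le I+\log(I+1)+4$ with $I=I(\lambda;\theta)$. Here $I=C$. The limiting outcomes therefore have exactly the distribution $P$. The future input affects the final hidden state only through one integer, whose entropy is at most $C+\log(C+1)+4$.

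\section{How much room is left for improvement}
\label{lower}

All lower bounds below rest on one observation. Suppose an event has probability $s$ in the experiment, and probability at most $v$ for every choice of functions $a_i(\theta_i)$. Then it has probability at most $v$ under every Bell-local $L$. Lemma \ref{lem:ref} and data processing give
\begin{equation}\label{test}
C\ge s\log(1/v)-h_2(s),
\end{equation}
where $h_2$ is the binary entropy. The same holds for $\Cs$ if $v$ bounds the probability for all product states.

The factor one half in Theorem \ref{thm:ns} cannot be lowered. Take two wings with uniform settings in $\{0,1\}^m$, and one-bit outcomes which are uniform subject to $a_1+a_2=\theta_1\cdot\theta_2\pmod2$. This is non-signaling. The matrix $(-1)^{\theta_1\cdot\theta_2}$ has norm $2^{m/2}$, so the constraint has $v\le(1+2^{-m/2})/2$, and $C\to1$ as $m\to\infty$. For $n/2$ independent pairs of such wings the probabilities multiply, and $C\to n/2$. This saturates all the inequalities of the theorem.

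The bound by mutual information is optimal even within quantum mechanics. In the hidden matching experiment \cite{BRSW}, two wings share a maximally entangled state of dimension $d=2^m$. The first has a uniform setting $x\in\{0,1\}^d$ and measures in the basis $d^{-1/2}\sum_j(-1)^{x_j+a\cdot j}|j\rangle$, with $a,j\in\{0,1\}^m$. The second has an independent uniform perfect matching of the indices, and measures in the basis $(|j\rangle\pm|k\rangle)/\sqrt2$ with $\{j,k\}$ in the matching. Each outcome is uniform, and the pair is uniform over half of the $d^2$ possibilities, so $I(a_1;a_2|\theta)=1$. It is proved in \cite{BRSW} that landing in this half has $v\le\frac12+O(\log d/\sqrt d)$. Thus $C\to1$ again.

For Theorems \ref{thm:two} and \ref{thm:many} we need an example whose cost grows with the dimension.

\begin{proposition}\label{prop:field}
For every $d=4^m$ there is an experiment with independent settings on a maximally entangled pair of $d$-level systems for which
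\[
\Cs\ge\tfrac12\log d-1\qquad\text{and}\qquad C\ge\tfrac16\log d-\tfrac43 .
\]
\end{proposition}

\begin{proof}
The experiment is a variant of hidden matching in which pairs are replaced by lines. Let $q=2^m$, and for $x\in\mathbb F_q$ let $\epsilon(x)=(-1)^{{\rm Tr}\,x}$, where ${\rm Tr}$ is the trace to $\mathbb F_2$. Note that $\epsilon(x^2)=\epsilon(x)$. Label a basis of each system by $j,k\in\mathbb F_q$, and take the state $q^{-1}\sum_{j,k}|j,k\rangle|j,k\rangle$. The settings $\xi$ and $\eta$ are independent and uniform in $\mathbb F_q$. The outcomes are $(a,a')$ and $(b,b')$ in $\mathbb F_q^2$, and the measurements are in the real orthonormal bases
\[
|\xi;a,a'\rangle=\frac1q\sum_{j,k}\epsilon(\xi^2jk+aj+a'k)\,|j,k\rangle,\qquad
|\eta;b,b'\rangle=\frac1{\sqrt q}\sum_j\epsilon(bj)\,|j,\eta^2j+b'\rangle .
\]
Since $\epsilon(\xi^2\eta^2j^2)=\epsilon(\xi\eta j)$, the overlap of two such vectors is $\pm q^{-1/2}$ if
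\begin{equation}\label{relation}
a+a'\eta^2+b+b'\xi^2=\xi\eta,
\end{equation}
and zero otherwise. So in the experiment (\ref{relation}) holds with certainty.

Consider first a product state $\tau_1\otimes\tau_2$. Let $X_i$ be the state $\tau_i$ dephased in the measurement basis and averaged over the $q$ settings of wing $i$. The indicator of (\ref{relation}) is $q$ times the squared overlap, so (\ref{relation}) has probability $q\tr[X_1X_2]$. Vectors from different bases of the same wing have overlap $\pm1/q$. For the first wing this follows by summing over $k$, and for the second it holds because lines of different slope meet in one point. The bases of a wing are thus mutually unbiased. Consequently the traceless parts of the $q$ dephased states are projections of $\tau_i-\id/d$ onto mutually orthogonal subspaces, and the Hilbert--Schmidt norm of $X_i-\id/d$ is at most $1/q$. Hence $\tr[X_1X_2]\le1/d+1/q^2$, and we can take $v=2/q$. This gives the bound on $\Cs$.

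Now let $a,a'$ be any functions of $\xi$, and $b,b'$ any functions of $\eta$. Suppose three distinct settings $\xi_1,\xi_2,\xi_3$ all satisfy (\ref{relation}) with the same $\eta$. Let $c_1=(\xi_2+\xi_3)^2$, and define $c_2,c_3$ cyclically. In characteristic two,
\[
\sum_lc_l=\sum_lc_l\xi_l^2=0,\qquad\sum_lc_l\xi_l=(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_3+\xi_1)\ne0 .
\]
Adding the three relations with weights $c_l$ eliminates $b$ and $b'$. What remains is an equation of degree at most two in $\eta$, whose coefficients depend only on the triple and whose linear coefficient is not zero. Each triple therefore works for at most two values of $\eta$.

We finish with the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Let $n_\eta$ be the number of $\xi$ which satisfy (\ref{relation}) with $\eta$. Then $\sum_\eta n_\eta(n_\eta-1)(n_\eta-2)\le2q^3$. Each term is at least $\max(n_\eta-2,0)^3$, so by convexity the mean of $n_\eta$ is at most $2+(2q^2)^{1/3}$. The probability of (\ref{relation}) is then at most $2/q+(2/q)^{1/3}\le2(2/q)^{1/3}$, and (\ref{test}) gives the bound on $C$.
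\end{proof}

For $\Cs$, then, Theorem \ref{thm:two} is optimal to within one bit in these dimensions, and the constant $0.268$ of Theorem \ref{thm:many} cannot be lowered below $0.25$. For $C$ itself, the worst case among $N$ qubits grows linearly in $N$, with a slope of at least $1/12$.

\section{Independent settings are not a technicality}
\label{needed}

One may wonder whether the independence of the settings was merely convenient for the proofs. It is needed for all three theorems.

For the bounds on $\Cs$ this is quickly seen. Let $d$ be a prime power, and let two wings measure a maximally entangled state in complex conjugate bases, drawn jointly and uniformly from a complete set of mutually unbiased bases. The outcomes always agree. For a separable state they agree with probability at most $2/(d+1)$ \cite{Spengler}. Hence $\Cs\ge\log(d+1)-1$, which for large $d$ is nearly twice what Theorem \ref{thm:two} allows.

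For Theorem \ref{thm:ns} it takes more work. The following shows that both of its bounds fail for $n\ge3$ if the settings are correlated. The construction adapts the one used for local relaxations of constraint problems by Charikar, Makarychev and Makarychev \cite{CMM}.

\begin{proposition}\label{prop:corr}
For every $n\ge2$ there are non-signaling experiments with correlated settings and one-bit outcomes for which $C$ is at least $n-1-o(1)$, while $H(a|\theta)\le1+o(1)$.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$. Choose integers $\Delta\ge n/\delta^2$ and $\ell\ge n$ with $(1-\delta)^\ell\le\delta2^{-n}$. The free product of $n$ cyclic groups of order $\Delta$ is residually finite. It therefore has a finite quotient $\Gamma$ in which no non-empty reduced word of length at most $2^n\ell$ is trivial. Let $\Gamma_1,\dots,\Gamma_n$ be the images of the factors. Form the bipartite graph which joins each $e\in\Gamma$ to its $n$ cosets $e\Gamma_i$. It has no cycle of length at most $2^n\ell$.

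The settings of wing $i$ are the cosets of $\Gamma_i$. They are chosen by drawing $e$ uniformly and putting $\theta_i=e\Gamma_i$. The outcomes are $\pm1$. Give each edge a sign, and call a run a success if the $n$ products of $a_i$ with the sign of the edge $(e,\theta_i)$ all agree. For fixed functions $a_i(\theta_i)$ and uniformly random signs, the elements $e$ succeed independently, each with probability $2^{1-n}$. By Hoeffding's inequality the success rate exceeds $2^{1-n}+\delta$ with probability at most $\exp(-2\delta^2|\Gamma|)$. There are only $2^{n|\Gamma|/\Delta}$ choices of functions. So we can fix signs for which $v\le2^{1-n}+\delta$.

It remains to define $P$ for every combination of settings. For a set $T$ of vertices, a $T$-join is a set of edges whose vertices of odd degree are exactly those in $T$. Call it short if it has at most $\ell$ edges. There is at most one short $T$-join, since the symmetric difference of two would contain a cycle of length at most $2\ell$. Give each edge the weight $(1-\delta)$ times its sign. Let $m(T)$ be the product of the weights over the short $T$-join if there is one, and zero otherwise. Define
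\[
P_0(a|\theta)=2^{-n}\sum_{J\subseteq\{1,\dots,n\}}m(\theta_J)\prod_{i\in J}a_i,\qquad P=(1-\delta)P_0+\delta2^{-n}.
\]
Because $m(\emptyset)=1$ and $m(\theta_J)$ involves only the settings in $J$, this $P$ is normalized and non-signaling.

To see that it is non-negative, fix $\theta$. The short joins of the sets $\theta_J$ have at most $2^n\ell$ edges in total, so together with the vertices $\theta_i$ they form a forest. Assign random values $\pm1$ to its vertices: one root per tree is uniform, and the products across the edges are independent with means equal to the weights. The mean of the product over $\theta_J$ is then the product of the weights over the $\theta_J$-join in the forest, or zero if the forest contains none. This equals $m(\theta_J)$ unless that join has more than $\ell$ edges, in which case the two differ by at most $(1-\delta)^\ell$. So $P_0$ is within $(1-\delta)^\ell$ of a probability at every $a$, and $P\ge0$.

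If $\theta$ comes from an element $e$, the forest is the star around $e$, and $P_0$ is exactly the distribution just described. The success probability is thus $s\ge(1-\delta)(1-\delta/2)^n$. Now apply (\ref{test}) and let $\delta\to0$. Only two outcome strings are successful for each $\theta$, which gives the claim about $H(a|\theta)$.
\end{proof}

\section{Outlook}

If finetuning is measured by the information that hidden variables must carry about independently chosen settings, then no quantum experiment of the kind considered here forces a superdeterministic model to be finetuned. The cost is at most half the recorded bits, and at most a little over a quarter of a bit per qubit.

Two constants remain undetermined. For $C$, the worst asymptotic price per qubit lies between $1/12$ and $1/4$ for two wings, and between $1/12$ and $2-\sqrt3$ in general. For $\Cs$ it is exactly $1/4$ for two wings, but I do not know whether more wings can push it above $1/4$.

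It should also be said what a count of bits leaves open. It does not address finetuning in the sense of Wood and Spekkens \cite{WS}, which concerns the stability of no-signaling under changes of a model's parameters. And the models are built separately for each state and each list of settings with their frequencies, so they are not the fundamental theory that \cite{Guide} asks for. They do give such a theory a benchmark. If it needs more information about the settings than the bounds above, the excess is not required by the predictions of quantum mechanics.

\end{document}
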